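# Hardness of shortest path with vector costs via branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three hardness theorems of Carlson, Makarychev and Mosenzon for $\ell_p$-Shortest Path. We keep their graph and change the costs, so that the cost of a path in a random coordinate is the population of a critical branching process. The optimal NP-hardness factor then follows from a Poisson coupling. The polylogarithmic bounds for finite $p$ and for $p=\infty$ follow from one variance estimate, starting from Gap-3SAT. The proof also improves both bounds by powers of $\log\log n$ and covers all real $p>1$.

## 1. Introduction

In *$\ell_p$-Shortest Path* we are given a directed graph with terminals $s,t$ and edge costs $c(e)\in\mathbb R_{\ge0}^{\ell}$. We seek an $s$–$t$ path $P$ minimizing $\|\sum_{e\in P}c(e)\|_p$. Let $n$ denote the size of the instance. Our proofs are unchanged if $n$ is the number of vertices.

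A bundle of parallel edges is a series-parallel graph of *order* 0. Parallel composition preserves the maximum order, and series composition increases it by one. The *higher-order Bell number* $\mathcal B_k(p)$ counts sequences of $k$ partitions of $\{1,\dots,p\}$, each refining the previous one. We write (H) for the hypothesis
$$\mathrm{NP}\not\subseteq\bigcap_{\beta>0}\mathrm{DTIME}(2^{n^\beta}).$$

### Previous results

For integer $p$, Makarychev, Ovsiankin and Tani [MOT] gave a $(1+\varepsilon)\mathcal B_k(p)^{1/p}$-approximation for series-parallel graphs of order $k$. In general graphs, their method gives ratio $O(p(\log n/\log\log n)^{1-1/p})$ in quasi-polynomial time, as stated in the abstract of [CMM]. For $p=\infty$, Li, Xu and Zhang [LXZ] gave a quasi-polynomial $O(\log n\log\ell)$-approximation, and nearly logarithmic hardness was shown in [KZ, MOT].

The best known lower bounds are due to Carlson, Makarychev and Mosenzon [CMM]. I know of no other proofs of them.

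**(A)** For integers $p\ge2$, $k\ge1$ and every $\varepsilon>0$, ratio $\mathcal B_k(p)^{1/p}-\varepsilon$ is NP-hard in series-parallel graphs of order $k$. Hence every constant ratio is NP-hard in series-parallel graphs.

**(B)** Under (H), for every $c\ge1$, no deterministic $O(2^{(\log n)^c})$-time algorithm achieves ratio
$$\frac1{C'c}\min\Big\{p\Big(\frac{\log n}{(\log\log n)^2}\Big)^{1-1/p},\ \frac{\log n}{\log\log n}\Big\}.$$
Here $p=p(n)\ge2$ is a nondecreasing integer function with $p\log^*p\le\log n/(C'c\log\log n)$.

**(C)** Under (H), for $p=\infty$ and every $c>0$, no such algorithm achieves ratio $\big(\log n/(C''c(\log\log n)^2)\big)^2$.

### Results of this paper

For a random variable $Z\ge0$, write $\|Z\|_p=(\mathbb E Z^p)^{1/p}$. Let $W_0=1,W_1,W_2,\dots$ be the generation sizes of the branching process with Poisson(1) offspring. Thus, given the past, $W_{j+1}$ is Poisson($W_j$).

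**Theorem 1.** *For every real $p>1$, integer $k\ge1$ and $\varepsilon>0$, it is NP-hard to approximate $\ell_p$-Shortest Path within $\|W_k\|_p-\varepsilon$ in series-parallel graphs of order $k$. The number $\|W_k\|_p$ tends to infinity with $k$, and it equals $\mathcal B_k(p)^{1/p}$ for integer $p$.*

**Theorem 2.** *Assume (H). There is a constant $C$ such that, for every $c\ge1$ and every function $p=p(n)\in(1,\infty]$, no deterministic $O(2^{(\log n)^c})$-time algorithm for $\ell_p$-Shortest Path achieves ratio*
$$\alpha=\frac1C\,\min\{p,\kappa\}\,\kappa^{1-1/p},\qquad\text{where }\ \kappa=\frac{\log n}{c\log\log n},$$
*for all large $n$. This holds even for series-parallel graphs with 0/1 costs.*

Theorem 1 contains (A). Theorem 2 implies (B), because for $p\ge2$ and large $n$,
$$\min\{p,\kappa\}\,\kappa^{1-1/p}\ge\tfrac1c\min\{p(c\kappa)^{1-1/p},\,c\kappa\}.$$
With $p=\infty$ it implies (C); for $c<1$, use the case $c=1$. As in [CMM], the constant depends only on the exponent witnessing (H).

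Besides the proof, three things are new.

* For constant $p$, the bound becomes $\Omega(p(\log n/\log\log n)^{1-1/p})$. For integer $p$ this matches the upper bound above.
* For $p=\infty$, the bound improves from $\log^2n/(\log\log n)^4$ to $\log^2n/(\log\log n)^2$.
* Non-integer $p$ is allowed. A polylogarithmic lower bound for $p=3/2$ was posed as an open problem in [CMM].

### The idea

Like [CMM], we substitute a gadget into itself $k$ times. Their costs are tensor products, so all copies of the gadget on one level face the same test, and the errors of different copies can cancel. To control this, they prove soundness against many labelings at once and run a multilinear induction over set partitions. They then bound $\mathcal B_k(p)$ by counting trees, and they give a further reduction for $p=\infty$.

We let the test applied to a copy depend on a short address of that copy. Satisfiable instances are unaffected. In unsatisfiable instances, the relevant copies now contribute independently (Theorem 1) or almost orthogonally (Theorem 2). None of the steps just listed is needed. In particular, we neither use nor reprove the Bell number asymptotics of [CMM].

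Several ingredients are borrowed.

* The graph is that of [CMM]. A recursive construction for this problem appears earlier in [KZ].
* The gadget in Section 3 is a form of Feige's partition system [Fei]. Paccagnan and Gairing [PG] used such systems to prove Bell-number hardness for congestion games.
* The process $W_k$ and its moments appear in [MOT].
* The signs in Section 4 are a standard small-bias construction [NN, AGHP]. Square-root growth per level also drives the proof of (C) in [CMM].

We use only the following two standard hardness results.

**Gap-3SAT** (the PCP theorem [AS, ALMSS]). There is $\delta\in(0,1/3)$ such that, given a CNF formula with three literals per clause, it is NP-hard to distinguish these cases:

* *Yes:* the formula is satisfiable.
* *No:* every assignment violates at least a $3\delta$ fraction of the clauses.

**Label Cover** (the PCP theorem and parallel repetition [Raz]; see [Fei] for regularity). For every $\gamma>0$ there are finite sets $L,K$ for which the following is NP-hard. Given a biregular bipartite graph with sides $U,V$ and a map $\pi_{uv}:L\to K$ for each edge $uv$, distinguish these cases:

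* *Yes:* some $\sigma:U\to L$ and $\rho:V\to K$ satisfy $\pi_{uv}(\sigma(u))=\rho(v)$ on every edge.
* *No:* every $\sigma,\rho$ satisfy this on at most a $\gamma$ fraction of the edges.

## 2. The construction

From now on, "path" means $s$–$t$ path. A *gadget* consists of:

* a graph $G$ formed by joining *blocks* of parallel edges in series;
* a *type* for each edge, taken from a finite set $T$;
* a list of sets of edges, called *tests*, such that edges of the same type in a test lie in the same block.

A path in $G$ picks one edge from each block, so it contains at most one edge of each type from any test. Call a path *perfect* if it meets every test in exactly one edge.

**The graph.** Let $G^0$ be a single edge, named by the empty word. Obtain $G^{j+1}$ from $G^j$ by replacing each edge $w$ with a copy of $G$, whose edges are named $we$ for $e\in E(G)$. The edges of $G^k$ are thus the words of length $k$ over $E(G)$. Equivalently, $G^k$ is $G$ with each edge replaced by $G^{k-1}$, so it is series-parallel of order $k$. The type $\tau(w)\in T^j$ of a word $w$ of length $j$ is the sequence of types of its letters.

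**The costs.** A *scenario* $x$ assigns a test $x_\tau$ to each word $\tau$ over $T$ of length less than $k$. Given $x$, declare the empty word *alive*, and declare
$$we\ \text{ alive}\iff w\text{ is alive and }e\in x_{\tau(w)}.$$
A list $\Omega$ of scenarios, possibly with repetitions, defines an instance on $G^k$ with one coordinate per scenario. In coordinate $x$, an edge costs 1 if it is alive and 0 otherwise.

**The process.** Fix a path $P$ in $G^k$. The length-$j$ prefixes of its edges form a path $P_j$ in $G^j$. For $j<k$ and $w\in P_j$, the set $Q_w=\{e:we\in P_{j+1}\}$ is a path in $G$.

Draw $x$ uniformly from $\Omega$. Let $A_j$ be the set of alive words in $P_j$, and let $Z_j=|A_j|$. The cost of $P$ in coordinate $x$ is $Z_k$, so its $\ell_p$-cost is $|\Omega|^{1/p}\|Z_k\|_p$. We drop the factor $|\Omega|^{1/p}$, which is common to all paths. By definition, $A_j$ depends only on the tests $x_\tau$ with $|\tau|<j$, and
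$$Z_0=1,\qquad Z_{j+1}=\sum_{w\in A_j}|Q_w\cap x_{\tau(w)}|.\tag{1}$$

**Lemma 3.** *(a) If $G$ has a perfect path, then some path in $G^k$ has $Z_k\equiv1$. (b) For every path and every scenario, the words in $A_j$ have distinct types.*

*Proof.* For (a), take every $Q_w$ perfect and use (1). For (b), use induction on $j$. If $we,w'e'\in A_{j+1}$ have the same type, then $w=w'$ by induction. So $e$ and $e'$ are edges of the same type in $Q_w\cap x_{\tau(w)}$, and hence $e=e'$. ∎

## 3. Independent tests: proof of Theorem 1

**The gadget.** Let $r$ be a large constant, and take a Label Cover instance with $\gamma=r^{-3}$. For each $i\in[r]$ and $u\in U$, create a block of edges $(i,u,a)$, $a\in L$, all of type $i$. A path $Q$ in $G$ is then a tuple of labelings $\sigma_1,\dots,\sigma_r:U\to L$.

For each $v\in V$, each tuple $u_1,\dots,u_r$ of neighbors of $v$ (repetitions allowed), and each function $h:K\to[r]$, include the test
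$$\{(i,u_i,a):\ i\in[r],\ a\in L,\ h(\pi_{u_iv}(a))=i\}.$$
Put $c_i=\pi_{u_iv}(\sigma_i(u_i))$. Then $Q$ meets this test in
$$N_Q=|\{i:h(c_i)=i\}|$$
edges. Let $\Omega$ consist of *all* scenarios, so that the $x_\tau$ are independent uniform tests. Since $r$ and $k$ are constants, the instance can be built in polynomial time.

**Yes case.** Let every $\sigma_i$ be the satisfying labeling. Then all $c_i$ equal $\rho(v)$, so $N_Q=1$ for every test. By Lemma 3(a), some path has cost 1.

**No case.** Fix any path $Q$ in $G$ and take a uniform test. For $i\ne j$ we have $\Pr[c_i=c_j]\le\gamma$. Indeed, label $U$ by $\sigma_i$, and label each $v$ by $\pi_{uv}(\sigma_j(u))$ for a random neighbor $u$. The expected fraction of satisfied edges is exactly $\Pr[c_i=c_j]$.

So the $c_i$ are all distinct with probability at least $1-1/r$. In that event $N_Q$ is Binomial$(r,1/r)$, because $h$ is uniform and independent of the $c_i$. The total variation distance between Bernoulli$(1/r)$ and Poisson$(1/r)$ is $(1-e^{-1/r})/r\le r^{-2}$. Hence $N_Q$ is within total variation distance $2/r$ of Poisson(1).

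Now fix any path in $G^k$, and condition on the tests $x_\tau$ with $|\tau|<j$. By Lemma 3(b), the $Z_j$ summands in (1) are independent. Thus $Z_{j+1}$ is within distance $2Z_j/r$ of Poisson($Z_j$).

Couple $Z$ and $W$ one step at a time, optimally for as long as they agree. They first disagree at step $j+1$ with probability at most $2\,\mathbb E W_j/r=2/r$. Therefore $\Pr[Z_k\ne W_k]\le2k/r$, and for every $B>0$,
$$\mathbb E Z_k^p\ \ge\ \mathbb E\min\{W_k,B\}^p-2kB^p/r.$$
Choose first $B$ and then $r$ large, depending only on $p,k,\varepsilon$. Then every path has cost at least $\|W_k\|_p-\varepsilon/2$, which is the required gap.

**The constant.** Let $F_k(y)=\mathbb E e^{yW_k}$. Conditioning on the first generation gives
$$F_0(y)=e^y,\qquad F_k(y)=\exp(F_{k-1}(y)-1).$$
In particular, all moments of $W_k$ are finite. A refining sequence of $k$ partitions is a partition together with a refining sequence of $k-1$ partitions of each part. By the exponential formula, the series $\sum_{q\ge0}\mathcal B_k(q)y^q/q!$ therefore satisfy the same recursion, with $\mathcal B_0\equiv1$. Hence $\mathbb E W_k^p=\mathcal B_k(p)$ for integer $p$.

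Finally, $z_k=\Pr[W_k=0]$ is nondecreasing and satisfies $z_k=e^{z_{k-1}-1}$, so $z_k\to1$. Hölder's inequality gives $1=\mathbb E W_k\le\|W_k\|_p(1-z_k)^{1-1/p}$. Thus $\|W_k\|_p\to\infty$. ∎

## 4. Almost orthogonal signs: proof of Theorem 2

When $k$ grows, we cannot afford all scenarios. We instead spend $O(\log(mk))$ random bits per level, where $m$ is the number of clauses. This is enough to control the variance of each step of (1).

### The reduction

Take a Gap-3SAT formula with $m$ clauses. Let $k\ge2$ and $\eta=k^{-3}$.

**The gadget.** Each variable $v$ has a block of two edges $(v,0),(v,1)$, of type 0. Each clause $S$ has a block of edges $(S,g)$ of type 1, one for each assignment $g$ to its variables that satisfies $S$. For each of the $3m$ occurrences $o=(S,v)$ of a variable in a clause, and each bit $b$, include the test
$$x(o,b)=\{(v,b)\}\cup\{(S,g):g(v)\ne b\}.$$
Suppose a path $Q$ uses the edges $(v,y)$ and $(S,g)$, and put $d_Q(o)=g(v)-y\in\{0,\pm1\}$. Checking both values of $b$ gives
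$$|Q\cap x(o,b)|=1+(-1)^b\,d_Q(o).\tag{2}$$
A satisfying assignment gives a path with $d_Q\equiv0$, which is perfect.

Call $Q$ *bad* if the assignment chosen in its variable blocks violates at least a $3\delta$ fraction of the clauses. Each violated clause contains an occurrence with $d_Q(o)\ne0$. So every bad path has $\mathbb E_o\,d_Q(o)^2\ge\delta$.

**The scenarios.** Let $\mathbb F$ be the field of characteristic 2 with $k^4\le|\mathbb F|<2k^4$. For $\tau\in\{0,1\}^j$, let $f_\tau(a)=\sum_{i=1}^j\tau_ia^{i-1}$. For each level $j=0,\dots,k-1$, choose independently and uniformly an occurrence $o_j$, an element $a_j\in\mathbb F$, and an $\mathbb F_2$-affine map $\lambda_j:\mathbb F\to\mathbb F_2$. For $\tau\in\{0,1\}^j$, set
$$b_\tau=\lambda_j(f_\tau(a_j)),\qquad x_\tau=x(o_j,b_\tau).$$
Let $\Omega$ list the scenarios given by all these choices. Then $|\Omega|=(6m|\mathbb F|^2)^k$, and $G^k$ has at most $(13m)^k$ edges. So the instance can be built in time $(mk)^{O(k)}$.

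Put $\chi_\tau=(-1)^{b_\tau}$. For distinct $\tau,\tau'\in\{0,1\}^j$, the polynomial $f_\tau-f_{\tau'}$ is nonzero and has degree less than $k$. It vanishes at $a_j$ with probability at most $k/|\mathbb F|\le\eta$. When it does not vanish, $b_\tau+b_{\tau'}$ is a uniform bit. Hence
$$|\mathbb E\,\chi_\tau\chi_{\tau'}|\le\eta.\tag{3}$$

**The variance of a step.** Fix a path in $G^k$ for which every $Q_w$ is bad. Condition on the choices made at levels below $j$. By (1) and (2),
$$D:=Z_{j+1}-Z_j=\sum_{w\in A_j}\chi_{\tau(w)}\,d_{Q_w}(o_j).$$
Replacing $\lambda_j$ by $\lambda_j+1$ negates $D$, so $D$ is symmetric about 0. Now expand $D^2$. Each diagonal term has expectation at least $\delta$. Each off-diagonal term has expectation at least $-\eta$, by Lemma 3(b), (3), and the independence of $o_j$ from the signs. Thus
$$\text{given the past,}\quad D\text{ is symmetric and }\ \mathbb E D^2\ge\delta Z_j-\eta Z_j^2.\tag{4}$$

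### From variance to moments

**Lemma 4.** *Let $k\ge2$, $\eta=k^{-3}$ and $0<\delta\le1$. Suppose $Z_0=1,Z_1,\dots,Z_k$ are nonnegative random variables on a finite probability space that satisfy (4) at every step. Then for all $p\in(1,\infty]$,*
$$\|Z_k\|_p\ge\frac{\delta}{90}\min\{p,k\}\,k^{1-1/p}.$$

*Proof.* By symmetry, $\mathbb E Z_j=1$. Symmetry and $Z_{j+1}\ge0$ also give $|D|\le Z_j$.

Let $q\ge2$ be an integer, or let $1<q<2$. In both cases all the coefficients $\binom q{2i}$ are nonnegative. So for $z>0$ and $|y|\le z$,
$$\frac{(z+y)^q+(z-y)^q}2=\sum_{i\ge0}\binom q{2i}z^{q-2i}y^{2i}\ge z^q+\binom q2z^{q-2}y^2.$$
Write $M_j(q)=\mathbb E Z_j^q$. Apply this inequality with $z=Z_j$ and $y=D$, and use (4). Outcomes with $Z_j=0$ contribute nothing to either side, so
$$M_{j+1}(q)\ge\Big(1-\eta\binom q2\Big)M_j(q)+\delta\binom q2M_j(q-1).\tag{5}$$

For real $q>1$, let $R_j(q)=M_j(q)^{1/(q-1)}$. This is the power mean of order $q-1$ of $Z_j$ under the probability measure with density $Z_j$, so it is nondecreasing in $q$. Let $p$ be finite and put $\mu=\min\{p,k\}$. It suffices to prove
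$$R_k(p)\ge\delta k\mu/45.\tag{6}$$
Indeed, $\|Z_k\|_p=R_k(p)^{1-1/p}$ and $\mu^{1/p}\le p^{1/p}<2$. The case $p=\infty$ then follows by taking the limit.

*Case $p\ge2$.* For integers $2\le q\le k$, the first coefficient in (5) is at least $\theta=1-\frac1{2k}$. Since $M_j(1)=1$, induction on $j$ and Pascal's rule give
$$M_j(q)\ge\theta^j\binom j{q-1}\prod_{i=2}^q\delta\binom i2\qquad(q=1,\dots,k).$$
Take $q=\lfloor\mu\rfloor\ge2$ and $d=q-1\ge\mu/3$. Using $\theta^k\ge\frac12$, $\binom kd\ge(k/d)^d$ and $d!\ge(d/e)^d$, we get
$$M_k(q)\ge\frac q2\binom kd\Big(\frac\delta2\Big)^d(d!)^2\ge\Big(\frac{\delta kd}{2e^2}\Big)^d.$$
Hence $R_k(p)\ge R_k(q)\ge\delta kd/15$, which gives (6).

*Case $1<p<2$* (not needed for (B) or (C)). Write $R_j=R_j(p)$. Hölder's inequality gives
$$1=\mathbb E Z_j\le M_j(p-1)^{p-1}M_j(p)^{2-p},$$
that is, $M_j(p-1)\ge M_j(p)/R_j$. So (5) yields
$$M_{j+1}(p)\ge M_j(p)\Big(1+\binom p2\Big(\frac\delta{R_j}-\eta\Big)\Big).$$
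Raise this to the power $1/(p-1)>1$ and apply Bernoulli's inequality:
$$R_{j+1}\ge R_j+\tfrac p2(\delta-\eta R_j)\ge(1-\eta)R_j+\delta/2.$$
Hence $R_k\ge(1-\eta)^k\delta k/2\ge\delta k/4$, which gives (6). ∎

### Choice of parameters

Gap-3SAT is NP-hard under polynomial-time reductions. So by (H), there is $\beta\in(0,1)$ such that it cannot be solved in time $O(2^{m^\beta})$.

Suppose an algorithm as in Theorem 2 exists. Given a formula with $m$ large, build the instance above with $k=\lceil m^{\beta/(2c)}\rceil\le m$. The gadget has at least $m$ blocks, so
$$m^k\le n\le m^{Ak}$$
for an absolute constant $A\ge1$. Run the algorithm, and accept if some $Q_w$ in the returned path is not bad. The total time is
$$m^{O(k)}+O\big(2^{(Ak\log m)^c}\big)=O(2^{m^\beta}).$$

On a no-instance, every path in $G$ is bad, so we reject.

On a yes-instance, Lemma 3(a) shows that the returned path has $\|Z_k\|_p\le\alpha$. Since $\log\log n\ge\log k\ge\frac\beta{2c}\log m$, we have $\kappa\le(2A/\beta)k$. Set $C=100(2A/\beta)^2/\delta$, which does not depend on $c$ or $p$. Then
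$$\|Z_k\|_p\le\alpha\le\frac\delta{100}\min\{p,k\}\,k^{1-1/p}.$$
By (4) and Lemma 4, not every $Q_w$ is bad, so we accept.

We have solved Gap-3SAT in time $O(2^{m^\beta})$, a contradiction. This proves Theorem 2. ∎

**Remark.** The same proof excludes bounded-error randomized algorithms if DTIME is replaced by BPTIME in (H). The introduction of [CMM], unlike its abstract, prints the ratio of [MOT] with $\log\log n$ outside the exponent $1-1/p$. Under this hypothesis, our lower bound rules out that stronger form.
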